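\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[2]{\medskip\noindent{\em {\em CLAIM #1:} #2}\medskip

\noindent{\em Proof of Claim #1:}}

\title{Gradient estimates for the heat kernel and the number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a complete weighted manifold with volume doubling and Gaussian heat kernel upper bounds. Assume that the negative part of its Ricci curvature is small at infinity in the Kato sense. We prove that the gradient of the heat kernel has pointwise Gaussian estimates if and only if $M$ has one end. These estimates therefore hold on every non-parabolic, one-ended manifold whose Ricci curvature is non-negative outside a compact set. We also determine exactly when they hold on a manifold with one conical end.
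\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Introduction}

On a complete manifold with non-negative Ricci curvature, the inequality of Li and Yau \cite{LY} gives two-sided bounds for the heat kernel,
\begin{equation}\label{LY}\tag{$LY$}
\frac{c}{V(x,\sqrt t)}e^{-C\frac{d^2(x,y)}{t}}\le p_t(x,y)\le \frac{C}{V(x,\sqrt t)}e^{-c\frac{d^2(x,y)}{t}},
\end{equation}
and a bound for its gradient,
\begin{equation}\label{G}\tag{$G$}
|\nabla_xp_t(x,y)|\le \frac{C}{\sqrt t\,V(x,\sqrt t)}e^{-c\frac{d^2(x,y)}{t}},
\end{equation}
for all $t>0$ and $x,y\in M$. The stability of \eqref{LY} is well understood. Much less is known about \eqref{G} for large times, even when the negative curvature is confined to a compact set. Topology must play a role, because \eqref{G} fails on the connected sum of two copies of $\mathbb R^n$.

Coulhon, Devyver and Sikora \cite{CDS} studied manifolds whose negative Ricci curvature is small at infinity in an integral sense. They obtained \eqref{G} when the volume grows fast enough and there is no non-zero $L^2$ harmonic $1$-form. Devyver \cite[Question 1.5]{D} asked whether the latter assumption can be weakened. He showed that it suffices for these forms to be integrable, provided the volume growth is uniform and of order larger than $8$. His main application \cite[Theorem 1.1]{D} gives \eqref{G} in dimension $n>8$, on manifolds that coincide at infinity with the cone over a closed connected manifold $X\neq S^{n-1}$ with $\Ric_X\ge n-2$. He left open the case of one Euclidean end \cite[Problem 1.25]{D}.

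We show that in the setting of \cite{CDS} and \cite{D}, the number of ends is the only obstruction to \eqref{G}. No condition on harmonic forms, on the dimension or on the order of volume growth is needed. The general statement is Theorem \ref{main} below. Here is a special case.

\begin{Thm}\label{intro}
Let $M$ be a complete, non-parabolic Riemannian manifold with one end, whose Ricci curvature is non-negative outside a compact set. Then \eqref{G} holds on $M$.
\end{Thm}

Non-parabolicity cannot be omitted; see Remark \ref{sharp}.

\subsection{Preliminaries}

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold with a smooth measure $\mu=e^{\Phi}\mathrm{vol}$. Integrals and the divergence are taken with respect to $\mu$. We set $\Delta=-\dv\nabla$ and $\Ric_\mu=\Ric-\mathrm{Hess}\,\Phi$. The kernel of $e^{-t\Delta}$ is $p_t(x,y)$, and $V(x,\ell)=\mu(B(x,\ell))$. We write $a\lesssim b$ for $a\le Cb$. We say that $M$ has {\em one end} if the complement of each compact set has exactly one unbounded component.

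We consider the doubling property
\begin{equation}\label{VD}\tag{$V\!D$}
V(x,2\ell)\lesssim V(x,\ell),\qquad x\in M,\ \ell>0,
\end{equation}
and the Gaussian upper estimate
\begin{equation}\label{UE}\tag{$U\!E$}
p_t(x,y)\lesssim \frac{1}{V(x,\sqrt t)}e^{-c\frac{d^2(x,y)}{t}},\qquad x,y\in M,\ t>0.
\end{equation}
The manifold is {\em non-parabolic} if the Green function $G(x,y)=\int_0^\infty p_t(x,y)\,dt$ is finite for $x\ne y$. We then write $\Delta^{-1}$ for the operator with kernel $G$. Let $\Ric_-(x)\ge0$ be the negative part of the lowest eigenvalue of $\Ric_\mu$ at $x$. As in \cite{CDS,D}, condition \eqref{K} means that $M$ is non-parabolic and that, for some compact set $K_0$,
\begin{equation}\label{K}\tag{$K$}
\sup_{x\in M}\int_{M\setminus K_0}G(x,y)\Ric_-(y)\,d\mu(y)<1.
\end{equation}

Fix $o\in M$ and put
\[
r(x)=1+d(o,x),\quad B_R=B(o,R),\quad V(R)=\mu(B_R),\quad \gamma(R)=\int_R^\infty\frac{t\,dt}{V(t)}.
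\]
If $M$ is non-parabolic, then $\gamma$ is finite \cite{G2}, so it decreases to $0$. If \eqref{VD} and \eqref{UE} also hold, then $\gamma(R)\gtrsim R^2/V(R)$, and integrating \eqref{UE} in time gives
\begin{equation}\label{green}
|\Delta^{-1}\varphi|\le C_\varphi\,\gamma(r),\qquad \varphi\in C_0^\infty(M).
\end{equation}

We use the following known results.

\smallskip
\noindent{\bf (A)} The conjunction of \eqref{VD} and \eqref{UE} is equivalent to a relative Faber--Krahn inequality \cite{G1}. It is therefore preserved when $\mu$ is multiplied by a smooth function lying between two positive constants. It implies the mean value inequality
\[
u(x,t)^p\lesssim\frac{1}{\ell^2V(x,\ell)}\int_{t-\ell^2}^t\int_{B(x,\ell)}u^p,\qquad p=1,2,
\]
for continuous, non-negative weak subsolutions of the heat equation in $B(x,\ell)\times(t-\ell^2,t]$. See \cite[Chapter 15]{G3} and \cite[Section 5.2]{SC}.

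\smallskip
\noindent{\bf (B)} The estimate \eqref{LY} is equivalent to the parabolic Harnack inequality. It implies \eqref{VD} and the elliptic Harnack inequality \cite[Chapter 5]{SC}.

\smallskip
\noindent{\bf (C)} Assume \eqref{VD} and \eqref{UE}. By Coulhon, Jiang, Koskela and Sikora \cite[Theorem 1.2 and Remark 1.5]{CJKS}, \eqref{G} implies \eqref{LY}, and \eqref{G} is equivalent to
\begin{equation}\label{RH}\tag{$RH_\infty$}
\sup_{B(x,\ell)}|\nabla u|\lesssim\frac{1}{\ell\,V(x,2\ell)}\int_{B(x,2\ell)}|u|\quad\text{for $u$ harmonic in }B(x,2\ell).
\end{equation}
By Caccioppoli's inequality and (A), \eqref{RH} holds as soon as, for all $x$ and $\ell$,
\begin{equation}\label{MV}
|\nabla u(x)|^2\lesssim\frac{1}{V(x,\ell)}\int_{B(x,\ell)}|\nabla u|^2\quad\text{for $u$ harmonic in }B(x,\ell).
\end{equation}

\subsection{Our results}

The main result gives a necessary and sufficient condition in answer to \cite[Question 1.5]{D}.

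\begin{Thm}\label{main}
Let $(M,\mu)$ satisfy \eqref{VD}, \eqref{UE} and \eqref{K}. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ has one end;
\item[(ii)] the gradient estimate \eqref{G} holds;
\item[(iii)] the two-sided estimate \eqref{LY} holds;
\item[(iv)] the Cheng--Yau estimate holds: $|\nabla\log u|\lesssim1/\ell$ on $B(x,\ell)$, for every positive harmonic function $u$ on $B(x,2\ell)$;
\item[(v)] every harmonic function $u$ on $M$ with $u=o(r)$ is constant.
\end{itemize}
\end{Thm}

Under \eqref{VD} and \eqref{UE}, the estimate \eqref{G} implies that the Riesz transform is bounded on $L^p$ for $1<p<\infty$; see \cite{CD} and \cite[Theorem 1.4]{ACDH}. We deduce:

\begin{Cor}\label{riesz}
If $(M,\mu)$ satisfies \eqref{VD}, \eqref{UE} and \eqref{K} and has one end, then $d\Delta^{-1/2}$ is bounded on $L^p$ for all $p\in(1,\infty)$.
\end{Cor}

The heart of Theorem \ref{main} is a Liouville theorem.

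\begin{Thm}\label{liouville}
Let $(M,\mu)$ satisfy \eqref{VD}, \eqref{UE} and \eqref{K} and have one end. Then every harmonic function $u$ on $M$ with $|\nabla u|\lesssim\gamma(r)$ is constant.
\end{Thm}

For conical ends, the curvature assumption can be removed altogether. If $(X,\bar g)$ is a closed manifold, let $\mathcal C(X)$ be $(0,\infty)\times X$ with the metric $d\rho^2+\rho^2\bar g$. Let $\lambda_1(X)$ be the first non-zero eigenvalue of the Laplacian of $X$.

\begin{Thm}\label{cone}
Let $M$ be a complete Riemannian manifold of dimension $n\ge2$ that is isometric, outside a compact set, to the region $\{\rho>\rho_0\}$ of $\mathcal C(X)$, with $X$ closed and connected. Then \eqref{G} holds if and only if $\lambda_1(X)\ge n-1$.
\end{Thm}

The choice $X=S^{n-1}$ solves \cite[Problem 1.25]{D} in all dimensions $n\ge2$. By Lichnerowicz's theorem, Theorem \ref{cone} also contains \cite[Theorem 1.1]{D}.

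\begin{Rem}\label{sharp}
If $X$ is a circle of length greater than $2\pi$, then $M$ has one end and is flat outside a compact set, but \eqref{G} fails. So Theorem \ref{intro} is false for parabolic manifolds.

If $n\ge3$ and $X$ is a round sphere of radius $1+\delta$, then \eqref{G} fails again, although $\Ric\ge-C\delta\rho^{-2}$ at infinity. So \eqref{K} cannot be replaced in Theorem \ref{main} by quadratic decay of $\Ric_-$, however small the constant.
\end{Rem}

\subsection{Comparison with existing results in the literature}

The estimates \eqref{G} and (iv) are known under various smallness conditions on $\Ric_-$ over the {\em whole} manifold \cite{Z,CZ,C2}. An arbitrary compact part is allowed in \cite{D1,CDS,D}, at the price of a hypothesis on $L^2$ harmonic $1$-forms. In addition to \eqref{VD}, \eqref{UE} and \eqref{K}, the criterion \cite[Theorem 1.11]{D} for \eqref{G} requires three things:
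\begin{itemize}
\item $V(R)\gtrsim R^\kappa$ for $R\ge1$, with $\kappa>8$;
\item $V(x,\ell)$ and $V(y,\ell)$ are uniformly comparable;
\item every $L^2$ harmonic $1$-form is in $L^1$.
\end{itemize}
Theorem \ref{main} replaces all three by a condition that is necessary.

For $L^p$ estimates with $p<\infty$ under quadratic curvature decay, see \cite{C1,J}. The closest recent result is due to He \cite[Corollary C]{H}, who proved a conjecture of Devyver. He obtains the conclusion of Corollary \ref{riesz} on one-ended manifolds with a Sobolev inequality of dimension $\nu>2$, with $V(x,\ell)\simeq\ell^\nu$ for $\ell\ge1$, and with $\Ric_-\in L^{\nu/2-\eps}\cap L^\infty$. These hypotheses imply \eqref{VD}, \eqref{UE} and \eqref{K}. Theorem \ref{main} thus extends his corollary and gives the pointwise bound \eqref{G}, which does not follow from the $L^p$ bounds. The threshold $\lambda_1(X)\ge n-1$ of Theorem \ref{cone} is the one found by Guillarmou and Hassell \cite{GH} for the Riesz transform to be bounded for all finite $p>1$.

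We do not treat the estimates of \cite{D} for the heat semigroup on forms.

\subsection{Strategy for the proof of Theorem \ref{main}}

A compactness argument shows that if \eqref{MV} fails, there is a non-constant harmonic function $u$ with $|\nabla u|\lesssim\gamma(r)$. It therefore suffices to prove Theorem \ref{liouville}. This is easy when $\gamma$ is integrable, because $u$ then has a limit at infinity. In general $u$ may a priori grow almost linearly, and we use a nonlinear argument.

We deform $tu$, for large $t$, into a solution $v$ of a quasilinear equation $\dv A(\nabla v)=0$. Here $A(\xi)=\xi$ for $|\xi|\le1$, while $|A(\xi)|$ grows only with a small slope $\eps$ for large $|\xi|$. Bochner's formula bounds the Dirichlet energy of $|A(\nabla v)|$ independently of $\eps$. Hence the nonlinearity is active only on a set of bounded capacity. Letting $\eps\to0$, we obtain a non-constant solution of a Bingham-type equation whose gradient vanishes outside a set of finite capacity. On a manifold with one end, no such solution exists.

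Several ingredients are standard. We remove the tail of the potential by an $h$-transform, as in \cite{CDS,D}. The use of the heat flow in Lemma \ref{thin} follows Ledoux \cite{L}. Estimating the derivative of the flux $A(\nabla v)$ rather than that of $\nabla v$ is a familiar idea in regularity theory; see for instance \cite{CM}.

\subsection{Plan of the paper}

Section 2 contains the linear tools. Theorem \ref{liouville} is proved in Section 3, Theorems \ref{main} and \ref{intro} in Section 4, and Theorem \ref{cone} in Section 5. In Sections 2 and 3 we assume \eqref{VD}, \eqref{UE} and \eqref{K}.

\section{Estimates at infinity and sets of finite capacity}

We first split the curvature. There are smooth functions $W,W_0\ge0$, with $W_0$ supported in a closed ball $K=\overline{B_{R_0}}$, such that
\[
\Ric_\mu\ge-(W+W_0),\qquad \theta:=\|\Delta^{-1}W\|_\infty<1.
\]
To construct them, take $\chi\in C_0^\infty$ with $0\le\chi\le1$ and $\chi=1$ on $K_0$. By \eqref{green}, a suitable sum of bump functions gives a positive continuous function $e$ with $\|\Delta^{-1}e\|_\infty$ as small as we wish. Choose a smooth $W$ between $(1-\chi)\Ric_-$ and $(1-\chi)\Ric_-+e$, and let $W_0$ be a large multiple of $\chi$.

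The series $h=\sum_{k\ge0}(\Delta^{-1}W)^k1$, where $W$ acts by multiplication, defines a smooth function with
\[
\Delta h=Wh,\qquad 1\le h\le(1-\theta)^{-1}.
\]
Recall that if $q>0$ and $\Delta q\ge Uq$, then $\int U\varphi^2\le\int|\nabla\varphi|^2$ for every compactly supported Lipschitz function $\varphi$. Taking $q=\Delta^{-1}W+\delta$ with $\delta\to0$, and then $q=\sqrt h$, we obtain
\begin{equation}\label{hardy}
\int W\varphi^2\le\theta\int|\nabla\varphi|^2,\qquad \int|\nabla h|^2\varphi^2\lesssim\int|\nabla\varphi|^2.
\end{equation}

The operator $\Delta_h=h^{-1}(\Delta-W)h$ is the Laplacian of $(M,h^2\mu)$. By (A), this weighted manifold satisfies \eqref{VD} and \eqref{UE}. If $u$ solves the heat equation, the formulas of Bochner and Kato give, in the weak sense,
\begin{equation}\label{kato}
(\partial_t+\Delta-W)|\nabla u|\le W_0|\nabla u|.
\end{equation}
Thus $|\nabla u|/h$ is a subsolution for $\partial_t+\Delta_h$ outside $K$. The mean value inequality for $\Delta_h$ now gives two facts:
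\begin{gather}
\text{\eqref{MV} holds whenever }B(x,\ell)\cap K=\emptyset,\label{remote}\\
|\nabla e^{-t\Delta}\varphi|(x)\lesssim t^{-1/2}\|\varphi\|_\infty\quad\text{whenever }d(x,K)\ge2\sqrt t.\label{remoteheat}
\end{gather}
For the second one, we also use the parabolic Caccioppoli inequality for $e^{-t\Delta}\varphi$.

Let $H_0^1$ be the completion of $C_0^\infty(M)$ for the norm $\|\nabla\varphi\|_2$. Let $P$ be the orthogonal projection of the space of $L^2$ vector fields onto $\nabla H^1_0$.

\begin{Lem}\label{ball}
For $\eta\in H_0^1$ and $R\ge1$, one has $\int_{B_R}\eta^2\lesssim V(R)\gamma(R)\|\nabla\eta\|_2^2$.
\end{Lem}

\begin{proof}
We may assume that $\eta\in C_0^\infty$. By the spectral theorem,
\[
\|\eta-e^{-R^2\Delta}\eta\|_2\le R\|\nabla\eta\|_2.
\]
For $x\in B_R$, the Cauchy--Schwarz inequality and \eqref{UE} give
\[
|e^{-R^2\Delta}\eta(x)|^2\le\|\nabla\eta\|_2^2\int_{2R^2}^\infty p_t(x,x)\,dt\lesssim\gamma(R)\|\nabla\eta\|_2^2.
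\]
It remains to recall that $R^2\lesssim V(R)\gamma(R)$.
\end{proof}

In particular, $H_0^1$ embeds continuously into $H^1_\loc$ and compactly into $L^2_\loc$. For a measurable set $\Omega$, define
\[
\Capa(\Omega)=\inf\{\|\nabla\eta\|_2^2\,;\ \eta\in H_0^1,\ \eta\ge1\text{ a.e. on }\Omega\}.
\]
Functions supported in a set of finite capacity satisfy a Hardy inequality at infinity with an arbitrarily small constant.

\begin{Lem}\label{thin}
For all $\Lambda,\delta>0$ there is a compact set $L$ with the following property. Let $p\in\{1,2\}$, and let $f\in H^1_\loc$ be non-negative, with $\Capa(\{f>0\})\le\Lambda$ and $f/r\in L^p$. Then
\[
\|f/r\|_p\le\delta\|\nabla f\|_p+2\|f\|_{L^p(L)}.
\]
\end{Lem}

\begin{proof}
Let $\tau\in(0,1/10)$. Suppose first that $f$ is supported in $\{R\le r\le4R\}$. Put $S=\{f>0\}$ and $t=(\tau R)^2$. By Lemma \ref{ball}, $\mu(S)\lesssim\Lambda V(R)\gamma(R)$. Hence, by \eqref{UE} and \eqref{VD},
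\[
e^{-t\Delta}\mathbf 1_S\le C_\tau\Lambda\gamma(R)\le\tfrac12\quad\text{on }S,
\]
once $R$ exceeds a number depending on $\tau$ and $\Lambda$. For large $R$ we may also use \eqref{remoteheat} on the annulus, up to time $t$. This gives
\begin{align*}
\int f&=\int f\,e^{-t\Delta}\mathbf 1_S+\int_0^t\!\!\int\langle\nabla f,\nabla e^{-t'\Delta}\mathbf 1_S\rangle\,d\mu\,dt'\\
&\le\frac12\int f+C\tau R\int|\nabla f|.
\end{align*}
The same argument applies to $f^2$. Therefore $\|f\|_p\le C\tau R\|\nabla f\|_p$ for $p=1,2$, with $C$ independent of $\tau$.

For general $f$, take cut-off functions $\chi_k$ supported in $\{2^k\le r\le2^{k+2}\}$, equal to $1$ on $\{\frac32 2^k\le r\le3\cdot2^k\}$, with $|\nabla\chi_k|\lesssim2^{-k}$. Apply the previous inequality to $\chi_kf$ for all large $k$, and sum. We find a compact set $L=L(\tau,\Lambda)$ such that
\[
\|f/r\|_p\le C\tau\big(\|\nabla f\|_p+\|f/r\|_p\big)+\|f\|_{L^p(L)}.
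\]
Choose $\tau$ so that $2C\tau\le\min(\delta,1)$.
\end{proof}

The number of ends enters the proof of Theorem \ref{liouville} only through the next lemma.

\begin{Lem}\label{finite}
If $M$ has one end, every harmonic function $u$ on $M$ with $\nabla u\in L^2$ is constant.
\end{Lem}

\begin{proof}
For large $k$, cover $\{2^k\le r<2^{k+1}\}$ by balls of radius $2^k/10$ centred in this set. By \eqref{VD}, the number of balls can be taken bounded independently of $k$. By \eqref{remote}, each such ball $B$ satisfies
\[
\operatorname{osc}_Bu\lesssim\Big(\frac{4^k}{V(2^k)}\Big)^{1/2}\|\nabla u\|_{L^2(\{2^{k-1}<r<2^{k+2}\})}.
\]
Since $\sum_k4^k/V(2^k)<\infty$, the Cauchy--Schwarz inequality shows that the sum of all these oscillations is finite.

Let $U_R$ be the unbounded component of $\{r>R\}$. Its complement is bounded, because $M$ has one end. Any two points of $U_R$ are joined by a chain of distinct balls of the covering, all of which meet $\{r>R\}$. So $\operatorname{osc}_{U_R}u\to0$ as $R\to\infty$. Thus $u$ has a limit at infinity, and it is constant by the maximum principle.
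\end{proof}

\section{Proof of Theorem \ref{liouville}}

Fix a smooth, concave, non-decreasing function $a_0$ on $[0,\infty)$ with $a_0(w)=w$ on $[0,1]$ and $a_0=2$ on $[3,\infty)$. For $\eps\in(0,1)$ and $\xi\in TM$, set
\[
a(w)=\eps w+(1-\eps)a_0(w),\qquad A(\xi)=a(|\xi|)\frac{\xi}{|\xi|}.
\]
The map $A$ is smooth and is the identity for $|\xi|\le1$. Its fibre derivative $DA(\xi)$ is symmetric. With $w=|\xi|$, it has the eigenvalue $a'(w)$ in the direction of $\xi$, and the eigenvalue $a(w)/w$ on $\xi^\perp$. By concavity,
\begin{equation}\label{ell}
\eps\le a'(w)\le a(w)/w\le1.
\end{equation}

\begin{Lem}\label{bochner}
Let $v$ be a smooth solution of $\dv A(\nabla v)=0$ on $M$. Put
\[
s=|A(\nabla v)|,\qquad Q=\frac{DA(\nabla v)}{a'(|\nabla v|)}.
\]
Then $I\le Q\le\eps^{-1}I$, and $Q=I$ on $\{s\le1\}$. Moreover,
\begin{equation}\label{sub}
-\dv(Q\nabla s)\le(W+W_0)s\quad\text{on }\{s>0\},
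\end{equation}
and, for every compactly supported Lipschitz function $\varphi$,
\begin{equation}\label{energy}
(1-\theta)\int|\nabla(\varphi s)|^2\le\int W_0\varphi^2s^2+\frac1\eps\int s^2|\nabla\varphi|^2.
\end{equation}
\end{Lem}

\begin{proof}
The assertions on $Q$ follow from \eqref{ell} and the definition of $a$. Let $\sigma=A(\nabla v)$. Since $\dv\sigma=0$, commuting derivatives gives
\[
\dv(\nabla_\sigma\sigma)=\operatorname{tr}(\nabla\sigma\circ\nabla\sigma)+\Ric_\mu(\sigma,\sigma).
\]
Because $A$ commutes with parallel transport, $\nabla\sigma=DA(\nabla v)\circ\mathrm{Hess}\,v$.

At a point where $w=|\nabla v|>0$, take an orthonormal basis with $e_1=\nabla v/w$. Let $b_1=a'(w)$, and let $b_j=a(w)/w$ for $j>1$. Then $\nabla_js=b_1v_{1j}$, where $v_{ij}$ are the components of $\mathrm{Hess}\,v$. Consequently $\nabla_\sigma\sigma=sQ\nabla s$, and
\[
\operatorname{tr}(\nabla\sigma\circ\nabla\sigma)=\sum_{i,j}b_ib_jv_{ij}^2\ge b_1\sum_jb_jv_{1j}^2=\langle Q\nabla s,\nabla s\rangle.
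\]
On $\{s=0\}$ the trace equals $|\mathrm{Hess}\,v|^2$, and the locally Lipschitz function $s$ has zero gradient a.e. Hence the smooth vector field $sQ\nabla s$ satisfies
\[
\dv(sQ\nabla s)\ge\langle Q\nabla s,\nabla s\rangle-(W+W_0)s^2\quad\text{a.e. on }M.
\]
This gives \eqref{sub}. Multiplying by $\varphi^2$ and integrating by parts, we also get
\[
\int\langle Q\nabla(\varphi s),\nabla(\varphi s)\rangle\le\int(W+W_0)\varphi^2s^2+\int s^2\langle Q\nabla\varphi,\nabla\varphi\rangle.
\]
Now \eqref{energy} follows from \eqref{hardy}.
\end{proof}

We turn to Theorem \ref{liouville}. Assume that $M$ has one end, and that $u$ is a non-constant harmonic function with $|\nabla u|\lesssim\gamma(r)$. We reach a contradiction in four steps.

\claim{1}{Fix $\eps\in(0,1)$. There is a continuous map $t\mapsto z_t$ from $[0,\infty)$ to $H_0^1$, with $z_0=0$, such that $v_t=tu+z_t$ is a smooth solution of $\dv A(\nabla v_t)=0$. The function $s_t=|A(\nabla v_t)|$ belongs to $H_0^1$, and
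\begin{equation}\label{key}
\|\nabla s_t\|_2^2\le C_0\int_Ks_t^2,
\end{equation}
where $C_0=\|W_0\|_\infty/(1-\theta)$ does not depend on $\eps$ or $t$.}
Let $N(\xi)=\xi-A(\xi)$. This map is $(1-\eps)$-Lipschitz on each fibre, and $|N(\xi)|\le(|\xi|-1)_+$. For $z\in H_0^1$ we have
\[
|N(t\nabla u+\nabla z)|\le(t|\nabla u|-1)_++|\nabla z|.
\]
The first term on the right has compact support, since $|\nabla u|\to0$ at infinity. So $t\mapsto N(t\nabla u+\nabla z)$ is a continuous map into $L^2$, by dominated convergence. The contraction principle gives a unique $z_t\in H_0^1$, depending continuously on $t$, such that
\begin{equation}\label{fix}
\nabla z_t=P\,N(t\nabla u+\nabla z_t).
\end{equation}
Clearly $z_0=0$. As $u$ is harmonic, \eqref{fix} implies that $\dv A(\nabla v_t)=0$ weakly. By \eqref{ell} this equation is uniformly elliptic with smooth structure, so $v_t$ is smooth \cite[Chapter 4]{LU}.

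To prove \eqref{key}, consider the compactly supported Lipschitz functions
\[
\varphi_j=\min\Big(1,\Big(\frac{2\gamma(r)}{\gamma(j)}-1\Big)_+\Big).
\]
They equal $1$ on $\{r\le j\}$, and
\[
|\nabla\varphi_j|\le\frac{2r}{V(r)\gamma(r)}\mathbf 1_{\{r\ge j\}}\lesssim\mathbf 1_{\{r\ge j\}}.
\]
Since $s_t\le t|\nabla u|+|\nabla z_t|$, it follows that
\[
s_t|\nabla\varphi_j|\lesssim\Big(\frac{tr}{V(r)}+|\nabla z_t|\Big)\mathbf 1_{\{r\ge j\}}.
\]
The function $r/V(r)$ is in $L^2$, because $\sum_k4^k/V(2^k)<\infty$. Hence $\|s_t\nabla\varphi_j\|_2\to0$. By \eqref{energy}, the sequence $\varphi_js_t$ is bounded in $H_0^1$. Its weak limit is $s_t$, which therefore satisfies \eqref{key}. \qed

\claim{2}{For each $\eps\in(0,1)$, one has $\sup_{t\ge0}\int_Ks_t^2=+\infty$.}
Suppose not. By \eqref{key}, the functions $s=s_t$ are then bounded in $H_0^1$, hence in $L^2_\loc$. In this proof the constants may depend on $\eps$, but not on $t$.

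Let $0<\kappa\le(1-\theta)/2$, so that $\kappa h\le1/2$, and put
\[
\psi=(s-\kappa h)_+.
\]
Then $\psi\in L^2$, since $\psi\le(t|\nabla u|-\kappa)_++|\nabla z_t|$. We will bound $\|\psi\|_2$ uniformly in $t$.

Let $\varphi\ge0$ be a compactly supported Lipschitz function that vanishes on $K$. Test both \eqref{sub} and the equation $\Delta(\kappa h)=W\kappa h$ against $\varphi^2\psi$, and subtract:
\[
\int\langle Q\nabla\psi,\nabla(\varphi^2\psi)\rangle\le\int W\varphi^2\psi^2-\kappa\int\langle(Q-I)\nabla h,\nabla(\varphi^2\psi)\rangle.
\]
The left side is at least $\|\nabla(\varphi\psi)\|_2^2-\eps^{-1}\|\psi\nabla\varphi\|_2^2$. The last integrand vanishes outside $\{s>1\}$, and on this set $1\le2\psi$. So the last term is at most
\[
\frac{2\kappa}{\eps}\|\varphi\psi\nabla h\|_2\big(\|\nabla(\varphi\psi)\|_2+\|\psi\nabla\varphi\|_2\big).
\]
We now apply both inequalities in \eqref{hardy} to $\varphi\psi$, and fix $\kappa$ small enough in terms of $\eps$ and $\theta$. This yields
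\begin{equation}\label{cacc}
\|\nabla(\varphi\psi)\|_2\le C_1\|\psi\nabla\varphi\|_2.
\end{equation}
Since $\psi\in L^2$, the inequality \eqref{cacc} extends to all bounded Lipschitz functions $\varphi\ge0$ that vanish on $K$.

Fix a Lipschitz function $0\le\chi\le1$ that vanishes on $K$ and equals $1$ outside a compact set $K'$. Take $\varphi=\chi\min(r,T)$. Then $|\nabla\varphi|\le\varphi/r+C\mathbf 1_{K'}$, with $C$ independent of $T$. Moreover,
\[
\Capa(\{\psi>0\})\le\kappa^{-2}\|\nabla s\|_2^2
\]
is bounded uniformly in $t$. Apply Lemma \ref{thin} to $\varphi\psi$, with $p=2$ and $\delta=1/(2C_1)$. Together with \eqref{cacc}, it gives
\[
\|\varphi\psi/r\|_2\le\tfrac12\|\varphi\psi/r\|_2+C\|s\|_{L^2(K'\cup L)},
\]
where $C$ and $L$ are independent of $t$ and $T$. Letting $T\to\infty$, we conclude that $\sup_t\|\psi\|_2<\infty$.

Finally,
\[
|N(\nabla v_t)|\le(|\nabla v_t|-1)_+\le\eps^{-1}(s-1)_+\le\eps^{-1}\psi.
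\]
By \eqref{fix}, $\nabla z_t$ is therefore bounded in $L^2$. It follows that $t|\nabla u|\le\eps^{-1}s_t+|\nabla z_t|$ is bounded in $L^2_\loc$ as $t\to\infty$. This is impossible, since $u$ is not constant. \qed

\claim{3}{There are a non-constant function $y\in H^1_\loc$, a vector field $\sigma\in L^2_\loc$ and a non-negative function $s\in H_0^1$ such that $\dv\sigma=0$ and, almost everywhere,
\begin{equation}\label{bingham}
|\nabla y|=(s-2)_+,\qquad|\sigma|\le2+|\nabla y|,\qquad\langle\sigma,\nabla y\rangle=2|\nabla y|+|\nabla y|^2.
\end{equation}}
Let $\eps_j\to0$. For $\eps=\eps_j$, the function $t\mapsto\int_Ks_t^2$ is continuous, vanishes at $0$ and is unbounded. Choose $t_j$ at which it equals $9\mu(K)$. Denote the corresponding solution by $v_j$, its flux by $\sigma_j$, and put $s_j=|\sigma_j|$. By \eqref{key}, the sequence $s_j$ is bounded in $H_0^1$.

Let $y_j=\eps_j(v_j-c_j)$, where $c_j$ is the mean of $v_j$ on $K$. Considering separately the cases $|\nabla v_j|\ge3$ and $|\nabla v_j|\le3$, we see that
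\[
\big|\,|\nabla y_j|-(s_j-2)_+\big|\le3\eps_j.
\]
So $y_j$ is bounded in $H^1_\loc$. After passing to a subsequence, we may assume that:
\begin{itemize}
\item $s_j\to s\in H_0^1$ and $y_j\to y$ strongly in $L^2_\loc$;
\item $\sigma_j\to\sigma$ and $\nabla y_j\to\nabla y$ weakly in $L^2_\loc$.
\end{itemize}
Then $\dv\sigma=0$, $|\sigma|\le s$ and $|\nabla y|\le(s-2)_+$.

The fields $\sigma_j$ and $\nabla y_j$ point in the same direction. Hence, for $\varphi\in C_0^\infty$,
\[
\int\varphi\,s_j|\nabla y_j|=-\int y_j\langle\sigma_j,\nabla\varphi\rangle\longrightarrow-\int y\langle\sigma,\nabla\varphi\rangle=\int\varphi\langle\sigma,\nabla y\rangle.
\]
The left side tends to $\int\varphi\,s(s-2)_+$. Therefore $\langle\sigma,\nabla y\rangle=s(s-2)_+$. In view of the two inequalities above, this forces \eqref{bingham}. Since $\int_Ks^2=9\mu(K)$, the set $\{s>2\}$ has positive measure. So $y$ is not constant. \qed

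\claim{4}{If $y$, $\sigma$ and $s$ have the regularity stated in Claim 3 and satisfy $\dv\sigma=0$ and \eqref{bingham}, then $y$ is constant.}
Suppose not. Choose $c$ so that $\{y>c\}$ and $\{y<c\}$ both have positive measure.

We first show that one of these two sets has finite capacity. The function $\eta=\min(s/2,1)$ belongs to $H_0^1$, and $(1-\eta)\nabla y=0$. Thus, for every $k\geq1$, the function $(1-\eta)\min(k(y-c)_+,1)$ has gradient bounded by $|\nabla\eta|$. Letting $k\to\infty$, we see that
\[
\zeta=(1-\eta)\mathbf 1_{\{y>c\}}
\]
is in $H^1_\loc$, with $\nabla\zeta\in L^2$. Let $\zeta_0\in H_0^1$ satisfy $\nabla\zeta_0=P\nabla\zeta$. Then $\zeta-\zeta_0$ is harmonic and has finite energy. By Lemma \ref{finite}, it is a constant $b$.

If $b\ne1$, then $(\eta+\zeta_0)/(1-b)=1$ on $\{y>c\}$. If $b=1$, then $-\zeta_0=1$ on $\{y<c\}$. Changing the signs of $y$, $\sigma$ and $c$ if necessary, we may therefore assume that
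\[
f=(y-c)_+\quad\text{satisfies}\quad\Capa(\{f>0\})<\infty.
\]

We now show that $\nabla f=0$. By \eqref{VD} and Lemma \ref{ball}, $\int_{B_R}(1+s^2)$ grows at most polynomially in $R$. So we can fix $m\ge1$ such that $\omega(1+s^2)\in L^1$, where
\[
\omega=(1+r/T)^{-m},\qquad T\ge1.
\]
Note that $|\nabla\omega|\le m\omega/(r+T)$. Set
\[
I_T=\int\omega\big(|\nabla f|+|\nabla f|^2\big)<\infty,\qquad J_T=\int\omega\Big(\frac{f}{r+T}+\frac{f^2}{(r+T)^2}\Big).
\]

For $p=1,2$ and $k\ge1$, apply Lemma \ref{thin} to
\[
F=\omega^{1/p}\frac{r}{r+T}\min(f,k).
\]
We have $F/r\in L^p$ and $|\nabla F|\le\omega^{1/p}|\nabla f|+(m+1)F/r$. On the compact set $L$, we have $F\le C_Lf/T$. If $2(m+1)\delta\le1$, we can absorb the term containing $F/r$, and then let $k\to\infty$. We obtain
\begin{equation}\label{JI}
J_T\le C\delta I_T+C_\delta/T,
\end{equation}
where $C$ is absolute and $C_\delta$ is independent of $T$. In particular, $J_T$ is finite.

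By \eqref{bingham}, $|\sigma|\le2+|\nabla f|$ a.e. on $\{f>0\}$, so $\omega f|\sigma|/r\in L^1$. We can therefore test the equation $\dv\sigma=0$ against $\omega f$, using cut-off functions with gradient $O(1/r)$. This gives
\[
I_T\le\int\omega\langle\sigma,\nabla f\rangle\le m\int\frac{\omega f}{r+T}\big(2+|\nabla f|\big)\le\frac12I_T+C_mJ_T.
\]
Combining this with \eqref{JI} for a small fixed $\delta$, we find $I_T\lesssim1/T$. As $T\to\infty$, the weight $\omega$ increases to $1$. Hence $\nabla f=0$, and $f$ is constant. This contradicts the choice of $c$. \qed

\medskip
Claims 3 and 4 contradict each other, and Theorem \ref{liouville} is proved. \qed

\section{Proof of Theorems \ref{main} and \ref{intro}}

\noindent{\em Proof of Theorem \ref{main}:} We first show that (i) implies (ii). By (C), it is enough to prove \eqref{MV}.

Let $\Gamma=h\,\Delta_h^{-1}(W_0/h)$. Then $(\Delta-W)\Gamma=W_0$. By \eqref{green} for the weighted manifold $(M,h^2\mu)$, we have $0\le\Gamma\lesssim\gamma(r)$. For $R>R_0$ and $u$ harmonic in $B_{2R}$, put
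\[
m(u)=\max_K|\nabla u|,\qquad e_R(u)=\Big(\frac{1}{V(2R)}\int_{B_{2R}}|\nabla u|^2\Big)^{1/2}.
\]
By \eqref{kato}, the function $h^{-1}(|\nabla u|-m(u)\Gamma)_+$ is a subsolution for $\Delta_h$ in $B_{2R}$. It is bounded by $|\nabla u|$. The mean value inequality therefore gives
\begin{equation}\label{split}
|\nabla u|\le m(u)\Gamma+Ce_R(u)\quad\text{on }B_R.
\end{equation}

We claim that there are $R_1>R_0$ and $C$ such that $m(u)\le Ce_R(u)$ whenever $R\ge R_1$. Otherwise, there are radii $R_j\to\infty$ and harmonic functions $u_j$ on $B_{2R_j}$ with
\[
u_j(o)=0,\qquad m(u_j)=1,\qquad e_{R_j}(u_j)\to0.
\]
By \eqref{split} and elliptic estimates, a subsequence converges in $C^1_\loc$ to a harmonic function $u$ on $M$. The limit satisfies $m(u)=1$ and $|\nabla u|\le\Gamma$, which contradicts Theorem \ref{liouville}.

Since $\Gamma$ is bounded, the claim and \eqref{split} give
\begin{equation}\label{anchored}
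\sup_{B_R}|\nabla u|\lesssim e_R(u),\qquad R\ge R_1.
\end{equation}
Now let $u$ be harmonic in $B(x,\ell)$, and put $D=\max(d(o,x),2R_1)$. There are three cases.
\begin{itemize}
\item If $\ell\ge10D$, then $x\in B_{\ell/4}$ and $B_{\ell/2}\subset B(x,\ell)$. So \eqref{MV} follows from \eqref{anchored} and \eqref{VD}.
\item If $\ell<10D$ and $d(o,x)>2R_1$, then $B(x,\ell/20)$ does not meet $K$. So \eqref{MV} follows from \eqref{remote} and \eqref{VD}.
\item Otherwise, $x$ and $\ell$ range over bounded sets, and \eqref{MV} is the usual interior estimate.
\end{itemize}
This proves (ii).

By (C), (ii) implies (iii) and \eqref{RH}. The estimate \eqref{RH} implies (v). Together with the Harnack inequality from (B), it also implies (iv).

Finally, each of (iii), (iv) and (v) implies that bounded harmonic functions are constant. Suppose that $M$ has more than one end. Then there is a smooth function $\chi$, locally constant outside a compact set, that equals $0$ on one unbounded component and $1$ on another. By \eqref{green}, the function $\chi-\Delta^{-1}(\Delta\chi)$ is harmonic, bounded and non-constant. So each of (iii), (iv) and (v) implies (i). \qed

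\medskip
\noindent{\em Proof of Theorem \ref{intro}:} Condition \eqref{K} holds because $\Ric_-$ has compact support. For \eqref{VD} and \eqref{UE} we use two known results on complete manifolds with non-negative Ricci curvature outside a compact set.

First, such a manifold satisfies the parabolic Harnack inequality if it has one end and finite first Betti number. This is due to Grigor'yan and Saloff-Coste \cite[Section 7.5]{GS}, building on Li and Tam \cite{LT}. Second, its first Betti number is always finite, by a recent theorem of Pan and Ye \cite[Theorem 1.1]{PY}. This is the only place where \cite{PY} is used.

By (B), \eqref{VD} and \eqref{UE} hold, and Theorem \ref{main} applies. \qed

\section{Manifolds that are conical at infinity}

\noindent{\em Proof of Theorem \ref{cone}:} After scaling, we may assume that $M$ is the union of a compact set and the region $\{\rho\ge1\}$ of $\mathcal C(X)$. For $R\ge1$, let $M_R$ be the compact part bounded by $\{\rho=R\}$.

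The balls $B(x,c\,r(x))$ have uniformly bounded geometry after rescaling, $V(x,\ell)\simeq\ell^n$, and the annuli $\{R\le\rho\le2R\}$ are connected. So \eqref{LY} holds \cite[Section 5]{GS}, and we may use (C). For every fixed $C$, interior estimates give \eqref{MV} in the range $\ell\le Cr(x)$.

Let $(\phi_k)_{k\ge0}$ be an orthonormal basis of eigenfunctions on $X$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Define $\alpha_k\ge0$ by $\alpha_k(\alpha_k+n-2)=\lambda_k$. Then $\lambda_1\ge n-1$ if and only if $\alpha_1\ge1$.

Assume that $\alpha_1\ge1$, and let $u$ be harmonic near $M_R$. Its flux through each hypersurface $\{\rho=\mathrm{const}\}$ is zero. Separation of variables therefore gives, for $1\le\rho\le R$,
\[
u=c+\sum_{k\ge1}\big(a_k\rho^{\alpha_k}+b_k\rho^{2-n-\alpha_k}\big)\phi_k.
\]
Set
\[
E(\rho)=\int_{M_\rho}|\nabla u|^2,\qquad S(\rho)=\sum_{k\ge1}\alpha_ka_k^2\rho^{2\alpha_k+n-2}.
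\]
By Green's formula,
\[
E(\rho)=S(\rho)-(n-2)\sum_{k\ge1}a_kb_k-\sum_{k\ge1}(\alpha_k+n-2)b_k^2\rho^{2-n-2\alpha_k}.
\]
The inequality $E(1)\ge0$ and Young's inequality give $\sum_k\alpha_kb_k^2\lesssim S(1)$. Hence
\[
|E(\rho)-S(\rho)|\lesssim S(1).
\]
Since $\alpha_k\ge1$, the function $\rho^{-n}S(\rho)$ is non-decreasing. So for $R$ larger than a fixed number, we have $S(R)\le2E(R)$, and
\[
\rho^{-n}E(\rho)\lesssim\rho^{-n}S(\rho)\le R^{-n}S(R)\le2R^{-n}E(R),\qquad1\le\rho\le R.
\]

Now let $u$ be harmonic in $B(x,\ell)$, with $\ell\ge Cr(x)$ and $C$ large. Then $B(x,\ell)$ contains $M_{\ell/2}$. The interior estimate gives $|\nabla u(x)|^2\lesssim\rho^{-n}E(\rho)$ for some $\rho\simeq r(x)$. By the last display with $R=\ell/2$, \eqref{MV} holds in this range too. This proves \eqref{G}.

Conversely, assume that $\alpha_1<1$. Let $u_0$ be a smooth function on $M$ equal to $\rho^{\alpha_1}\phi_1$ for $\rho\ge1$. Then $\Delta u_0$ has compact support and integral zero. By the Poincar\'e inequality on $M_1$, the linear form $\varphi\mapsto\int\varphi\,\Delta u_0$ is bounded for the seminorm $\|\nabla\varphi\|_2$ on $\{\varphi\in H^1_\loc\,;\ \nabla\varphi\in L^2\}$. So there is a function $z$ with $\Delta z=\Delta u_0$ and $\nabla z\in L^2$.

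The function $z$ is harmonic for $\rho>1$ and has finite energy. Its expansion therefore contains no growing term, and $z$ is bounded. Thus $u_0-z$ is a non-constant harmonic function of growth $O(r^{\alpha_1})=o(r)$. Hence \eqref{RH} fails, and so does \eqref{G}. \qed

\begin{thebibliography}{CJKS}

\bibitem[ACDH]{ACDH} P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, {\em Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004), 911--957.

\bibitem[C1]{C1} G. Carron, {\em Riesz transform on manifolds with quadratic curvature decay}, Rev. Mat. Iberoam. 33 (2017), 749--788.

\bibitem[C2]{C2} G. Carron, {\em Geometric inequalities for manifolds with Ricci curvature in the Kato class}, Ann. Inst. Fourier 69 (2019), 3095--3167.

\bibitem[CM]{CM} A. Cianchi, V. Maz'ya, {\em Second-order two-sided estimates in nonlinear elliptic problems}, Arch. Ration. Mech. Anal. 229 (2018), 569--599.

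\bibitem[CDS]{CDS} T. Coulhon, B. Devyver, A. Sikora, {\em Gaussian heat kernel estimates: from functions to forms}, J. Reine Angew. Math. 761 (2020), 25--79.

\bibitem[CD]{CD} T. Coulhon, X. T. Duong, {\em Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem[CJKS]{CJKS} T. Coulhon, R. Jiang, P. Koskela, A. Sikora, {\em Gradient estimates for heat kernels and harmonic functions}, J. Funct. Anal. 278 (2020), 108398.

\bibitem[CZ]{CZ} T. Coulhon, Q. S. Zhang, {\em Large time behavior of heat kernels on forms}, J. Differential Geom. 77 (2007), 353--384.

\bibitem[D]{D} B. Devyver, {\em On gradient estimates for the heat kernel}, arXiv:1803.10015, version of March 2018.

\bibitem[D1]{D1} B. Devyver, {\em A Gaussian estimate for the heat kernel on differential forms and application to the Riesz transform}, Math. Ann. 358 (2014), 25--68.

\bibitem[G1]{G1} A. Grigor'yan, {\em Heat kernel upper bounds on a complete non-compact manifold}, Rev. Mat. Iberoam. 10 (1994), 395--452.

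\bibitem[G2]{G2} A. Grigor'yan, {\em Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem[G3]{G3} A. Grigor'yan, {\em Heat kernel and analysis on manifolds}, AMS/IP, 2009.

\bibitem[GS]{GS} A. Grigor'yan, L. Saloff-Coste, {\em Stability results for Harnack inequalities}, Ann. Inst. Fourier 55 (2005), 825--890.

\bibitem[GH]{GH} C. Guillarmou, A. Hassell, {\em Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. I}, Math. Ann. 341 (2008), 859--896.

\bibitem[H]{H} D. He, {\em Riesz transform on complete Riemannian manifolds via harmonic annihilation}, arXiv:2612.03371.

\bibitem[J]{J} R. Jiang, {\em Riesz transform via heat kernel and harmonic functions on non-compact manifolds}, Adv. Math. 377 (2021), 107464.

\bibitem[LU]{LU} O. Ladyzhenskaya, N. Ural'tseva, {\em Linear and quasilinear elliptic equations}, Academic Press, 1968.

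\bibitem[L]{L} M. Ledoux, {\em A simple analytic proof of an inequality by P. Buser}, Proc. Amer. Math. Soc. 121 (1994), 951--959.

\bibitem[LT]{LT} P. Li, L.-F. Tam, {\em Green's functions, harmonic functions, and volume comparison}, J. Differential Geom. 41 (1995), 277--318.

\bibitem[LY]{LY} P. Li, S.-T. Yau, {\em On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[PY]{PY} J. Pan, Z. Ye, {\em First Betti number bounds under nonnegative Ricci curvature outside a compact set}, arXiv:2612.14573.

\bibitem[SC]{SC} L. Saloff-Coste, {\em Aspects of Sobolev-type inequalities}, Cambridge University Press, 2002.

\bibitem[Z]{Z} Q. S. Zhang, {\em Stability of the Cheng--Yau gradient estimate}, Pacific J. Math. 225 (2006), 379--398.

\end{thebibliography}

\end{document}
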